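\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\T}{\mathcal{T}_h}
\newcommand{\F}{\mathcal{F}_h}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\jump}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dev}{dev}

\begin{document}

\title[Linear symmetric stresses on simplicial grids]
{The linear--constant mixed finite element for linear elasticity
in the symmetric formulation on simplicial grids in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Piecewise linear symmetric stresses and piecewise constant displacements are
studied for the mixed form of linear elasticity on unsplit simplicial grids in
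$\R^n$. Two complementary results are proved.

First, exact $H(\dv)$ conformity is too strong for this pair. For every $n\ge3$
there are quasi-uniform grids, arbitrarily close to a uniform one, on which
conforming linear stresses lock completely in the pure traction problem. Smooth
divergence-free stresses cannot be approximated by discrete ones, and the
inf-sup constant is $O(h)$ even on the range of the divergence.

Second, an explicit relaxation of conformity is optimal on all grids. The
traction is required to be continuous at the barycenter of each face, and one
vector balance condition is imposed at each edge (at each vertex in 2D). The
local dimensions are 9 plus 2 in 2D and 24 plus 3 in 3D. There is no penalty,
splitting or enrichment. On every shape-regular grid in every dimension, the
element is stable for displacement, mixed and traction boundary conditions. Up
to data oscillation, and uniformly in the Lam\'e constant $\lambda$, its stress
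error is bounded by that of the best discontinuous linear approximation. In
particular, the stress converges at second order.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected Lipschitz polytope,
clamped on a closed part $\Gamma_D$ of its boundary and free of traction on the
remaining part $\Gamma_N$. With $\Sy$ the symmetric $n\times n$ matrices, set
\[
\Sigma=\{\tau\in H(\dv,\Omega,\Sy)\mid \tau\nu=0\text{ on }\Gamma_N\},
\qquad V=L^2(\Omega,\R^n).
\]
The Hellinger--Reissner formulation of linear elasticity seeks a stress
$\sigma\in\Sigma$ and a displacement $u\in V$ with
\begin{equation}\label{eqn1}
\begin{aligned}
(A\sigma,\tau)+(\dv\tau,u)&=0&&\forall\tau\in\Sigma,\\
(\dv\sigma,v)&=(f,v)&\quad&\forall v\in V.
\end{aligned}
\end{equation}
Here $f\in V$, and for Lam\'e constants $\mu>0$ and $0\le\lambda<\infty$,
\[
A\sigma=\frac1{2\mu}\Big(\sigma-\frac{\lambda}{2\mu+n\lambda}(\tr\sigma)I\Big).
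\]

The symmetry of the stress makes \eqref{eqn1} hard to discretize with
polynomials of low degree. The first conforming polynomial elements on triangles
and tetrahedra have cubic and quartic stresses \cite{AW02,AAW08}. The natural
pairs $P_k$--$P_{k-1}$ are stable on all shape-regular grids when $k\ge n+1$
\cite{HZ15,Hu15}. Conforming elements of lower order add bubbles of higher degree
\cite{HZ16,HZZZ}, split each simplex \cite{JM,GGL,ChenHuang}, or need special
grids \cite{GWX,HMS}. Alternatively, symmetry can be imposed weakly \cite{AFW},
or conformity can be relaxed. The lowest order nonconforming simplicial elements
of \cite{AW03,GG,AAW14} contain quadratic stresses and are of first order. Linear
stresses are used with penalty or stabilization terms in \cite{CaiYe,WGX,CHH},
and without such terms in the plane in \cite{Zhang}; the stress estimates there
are again of first order.

On rectangular grids, Hu, Man and Zhang \cite{HMZ} found a nonconforming element
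in any dimension with linear stresses and constant displacements. They proved
first order convergence and observed second order superconvergence. This paper
determines what the same polynomial degrees can achieve on simplicial grids.

The first result is that they fail if conformity is kept. In the plane, defects
of the conforming pair follow, by the Airy potential, from those of $C^1$ cubic
splines: an order of approximation may be lost \cite{dBH}, and the dimension may
jump \cite{WuDeng,Potu}. For $n\ge3$ no scalar potential is available, and a
count of unknowns suggests that there is room to spare. Nevertheless,
Theorem~\ref{thm:lock} gives, for every $n\ge3$, small periodic perturbations of
a uniform grid on which the conforming pair locks completely in the pure traction
problem. Removing the spurious displacement modes does not help. The proof folds
a discrete stress into one column of the grid by reflections. There the
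equilibrium equations become a recurrence with at most $n+1$ independent
solutions.

The second result is an element that works on every shape-regular grid. Its
stress space $\Sigma_h$ consists of the piecewise linear symmetric tensors whose
traction jumps $[\tau]_F$ satisfy
\begin{equation}\label{rule}
\sum_{F\ni P}|F|\,[\tau]_F(P)=0
\end{equation}
at every face barycenter, edge midpoint and vertex $P$ outside $\Gamma_D$. At a
face barycenter this is continuity of the traction, so that the resultant force
is transmitted exactly through each face. Let $Q_k$ be the $L^2$ projection onto
discontinuous piecewise polynomials of degree $k$. Theorems~\ref{MainError} and
\ref{thm:traction} show, with no regularity assumption and with $C$ independent
of $\lambda$, that
\[
\|\sigma-\sigma_h\|_0+\|Q_0u-u_h\|_0
\le C\big(\|\sigma-Q_1\sigma\|_0+\|h_{\mathcal T}(f-Q_0f)\|_0\big),
\]
where $h_{\mathcal T}$ is the local grid size. The right-hand side is $O(h^2)$
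when $\sigma\in H^2$. In 3D the element has 24 plus 3 shape functions, against 36
plus 6 for the reduced first order element of \cite{AAW14}. To our knowledge,
second order convergence of exactly symmetric linear stresses, paired with
constant displacements, was previously available in 3D only on split or otherwise
special grids.

The analysis identifies \eqref{rule} as the exact condition for a Green formula
against a space of nonconforming quadratic displacements. That space is not new.
It is due to Fortin and Soulie \cite{FS} in 2D and to Fortin \cite{Fortin} in 3D;
see \cite{Falk} for its use in plane elasticity and \cite{ST} for the Stokes
problem and higher dimensions. Dualities between mixed and nonconforming methods
go back to \cite{AB,Marini,FM}. The closest earlier construction is that of Zhang
\cite{Zhang}, who defines planar symmetric stress spaces of first order by such
an adjoint relation. The new points in the positive result are the point
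conditions \eqref{rule} and the stability and optimality of the symmetric mixed
element that they define.

The paper is arranged as follows. Section 2 defines the element. Section 3 proves
the well-posedness of the discrete problem, and Section 4 the error estimates.
Section 5 treats the pure traction problem. Section 6 proves the locking of the
conforming pair. Section 7 reduces the method to a positive definite system with
an explicit basis. No computations are reported, and conforming pairs of degree
$2\le k\le n$ are not considered.

\section{A linear element in any spatial dimension}

Let $\T$ be a conforming, shape-regular simplicial grid of $\Omega$ such that
$\Gamma_D$ is a union of closed faces. Let $h_K$ be the diameter of $K$,
$h_{\mathcal T}|_K=h_K$ and $h=\max h_K$. The set of faces not contained in
$\Gamma_D$ is $\F$, the barycenter of a face $F$ is $x_F$, and the hat function
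of a vertex $a$ is $\ell_a$. The discontinuous piecewise polynomials of degree
$k$ with values in $X$ form the space $P_k(\T,X)$. The operators $\nabla_h$,
$\epsilon_h$ and $\dv_h$ are the elementwise gradient, symmetric gradient and
divergence. The space of rigid motions is $\RM$, and $H^1_D$ is the subspace of
$H^1(\Omega,\R^n)$ with zero trace on $\Gamma_D$. Constants $C,c>0$ depend only
on $\Omega$, $\Gamma_D$, $\mu$ and the shape regularity.

For $\tau\in P_1(\T,\Sy)$ the traction jump on a face $F$ is
\[
[\tau]_F=\sum_{K\supset F}\tau|_K\,\nu_K,
\]
where $\nu_K$ is the outer unit normal of $K$. On a boundary face it is the
traction itself. The stress space $\Sigma_h$ is the set of all
$\tau\in P_1(\T,\Sy)$ with
\begin{align}
[\tau]_F(x_F)&=0&&\text{for every }F\in\F,\label{C1}\\
\sum_{F\ni P}|F|\,[\tau]_F(P)&=0&&\text{for every vertex or edge midpoint }
P\notin\Gamma_D.\label{C2}
\end{align}
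The displacement space is $V_h=P_0(\T,\R^n)$. For $\Gamma_D\ne\emptyset$ the
discrete problem is to find $(\sigma_h,u_h)\in\Sigma_h\times V_h$ with
\begin{equation}\label{DP}
\begin{aligned}
(A\sigma_h,\tau)+(\dv_h\tau,u_h)&=0&&\forall\tau\in\Sigma_h,\\
(\dv_h\sigma_h,v)&=(f,v)&\quad&\forall v\in V_h.
\end{aligned}
\end{equation}
Since $\dv_h\Sigma_h\subset V_h$, the second equation says that
$\dv_h\sigma_h=Q_0f$.

\begin{remark}
Only one of the two kinds of points in \eqref{C2} is needed. For $n=2$ the edge
midpoints are covered by \eqref{C1}. For $n\ge3$, assume \eqref{C1} and add
\eqref{C2} over the midpoints of the edges at a vertex $a\notin\Gamma_D$. The
result is $(n-2)/2$ times the condition at $a$. For $n=1$, condition \eqref{C1}
would give the Raviart--Thomas space.
\end{remark}

The remainder of this section gives a dual description of $\Sigma_h$. Let
$K\in\T$, and let $F_a$ be its face opposite the vertex $a$. Define on $K$
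\begin{equation}\label{bub}
b_{K,a}=1-2(n+1)\ell_a+\tfrac12(n+1)(n+2)\ell_a^2,\qquad
b_K=1-\sum_{a\in K}b_{K,a}.
\end{equation}

\begin{lemma}\label{lem:bub}
For all vertices $a,c$ of $K$ and all $q\in P_1(F_c)$,
\[
\int_{F_c}b_{K,a}\,q=\delta_{ac}\int_{F_c}q,\qquad \int_{F_c}b_K\,q=0,\qquad
\int_Kb_{K,a}=0,\qquad\int_Kb_K=|K|.
\]
\end{lemma}

\begin{proof}
On $F_a$, $b_{K,a}=1$. Let $c\ne a$ and let $b$ be a vertex of $F_c$. The means of
$\ell_b$, $\ell_a\ell_b$ and $\ell_a^2\ell_b$ over $F_c$ are
\[
\frac1n,\qquad\frac{1+\delta_{ab}}{n(n+1)},\qquad
\frac{2+4\delta_{ab}}{n(n+1)(n+2)}.
\]
Hence $b_{K,a}\ell_b$ has mean zero on $F_c$. The means of $\ell_a$ and
$\ell_a^2$ over $K$ are $1/(n+1)$ and $2/((n+1)(n+2))$, so $b_{K,a}$ has mean
zero on $K$. The statements on $b_K$ follow from its definition.
\end{proof}

Extend $b_K$ by zero. For a face $F$, let $b_F=b_{K,a}$ on each $K$ with $F=F_a$,
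and $b_F=0$ elsewhere. Set $U_h=P_2(\T,\R^n)\cap H^1_D$ and
\begin{equation}\label{Wh}
W_h=U_h+\operatorname{span}\{b_F\xi,\ b_K\xi\mid F\in\F,\ K\in\T,\ \xi\in\R^n\}.
\end{equation}
By Lemma~\ref{lem:bub}, the $L^2$ projection $w_F$ of the trace of $w\in W_h$ onto
$P_1(F,\R^n)$ is the same from both sides of an interior face $F$, and it
vanishes if $F\subset\Gamma_D$. Integration by parts therefore gives, for
$\tau\in P_1(\T,\Sy)$ and $w\in W_h$,
\begin{equation}\label{green}
(\tau,\epsilon_hw)+(\dv_h\tau,w)=J(\tau,w):=\sum_{F\in\F}\int_F[\tau]_F\cdot w_F.
\end{equation}

\begin{lemma}\label{lem:dual}
Let $\tau\in P_1(\T,\Sy)$ and $v\in V_h$. Then $\tau\in\Sigma_h$ and
$\dv_h\tau=v$ if and only if
\begin{equation}\label{dual}
(\tau,\epsilon_hw)=-(v,w)\qquad\forall w\in W_h.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bub}, $J(\tau,b_K\xi)=0$ and
$J(\tau,b_F\xi)=|F|\,[\tau]_F(x_F)\cdot\xi$. If $g$ is linear on $F$ with
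$g(x_F)=0$, and $a\ne b$ are vertices of $F$, then
\[
\int_F\ell_a\,g=\frac{|F|\,g(a)}{n(n+1)},\qquad
\int_F\ell_a\ell_b\,g=\frac{2|F|\,g(\frac{a+b}2)}{n(n+1)(n+2)}.
\]
The space $U_h$ is spanned by the functions $\ell_a\xi$ and $\ell_a\ell_b\xi$ for
the vertices and edges not contained in $\Gamma_D$. Thus $\tau\in\Sigma_h$ if and
only if $J(\tau,\cdot)=0$ on $W_h$. With \eqref{green}, this proves the necessity
of \eqref{dual}.

Conversely, assume \eqref{dual}. The choice $w=b_K\xi$ in \eqref{green} gives
$\dv_h\tau=v$ on $K$, because $\int_Kb_K=|K|$. Then \eqref{green} gives
$J(\tau,\cdot)=0$.
\end{proof}

The kernel of $\epsilon$ on $P_2(K,\R^n)$ is $\RM$. A count of dimensions yields
\begin{equation}\label{onto}
\epsilon\big(P_2(K,\R^n)\big)=P_1(K,\Sy),
\end{equation}
since both sides have dimension $n(n+1)^2/2$.

\begin{remark}
The functionals on $K$ coupled by \eqref{C1}--\eqref{C2} span the same space as
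the moments $\int_{\partial K}\tau\nu_K\cdot w$, $w\in P_2(K,\R^n)$. These
determine $\tau\in P_1(K,\Sy)$. Indeed, if they vanish, constant $w$ give
$\dv\tau=0$, and then \eqref{onto} gives $\tau=0$. Like the shear functionals of
\cite{HMZ}, they are not linearly independent.
\end{remark}

\section{Well-posedness of the discrete problem}

Write $\|\tau\|_{H(\dv_h)}^2=\|\tau\|_0^2+\|\dv_h\tau\|_0^2$, and let
\[
Z_h=\Big\{\tau\in\Sigma_h\ \Big|\ \dv_h\tau=0,\ \text{ and }
\int_\Omega\tr\tau=0\text{ if }\Gamma_D=\partial\Omega\Big\}.
\]
Two conditions are to be verified, with $c$ independent of $h$ and $\lambda$.
\begin{enumerate}
\item K-ellipticity:
\begin{equation}\label{below}
(A\tau,\tau)\ge c\|\tau\|_{H(\dv_h)}^2\qquad\forall\tau\in Z_h.
\end{equation}
\item Discrete B-B condition:
\begin{equation}\label{inf-sup}
\inf_{v\in V_h}\sup_{\tau\in\Sigma_h}
\frac{(\dv_h\tau,v)}{\|\tau\|_{H(\dv_h)}\|v\|_0}\ge c.
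\end{equation}
\end{enumerate}

For a piecewise $H^1$ field $z$, put
$\|z\|_{*}=\|h_{\mathcal T}^{-1}z\|_0+\|\nabla_hz\|_0$. Two standard estimates are
used below. The first is the local Korn inequality: for $z\in H^1(K,\R^n)$ there
is $r\in\RM$ with
\begin{equation}\label{lkorn}
h_K^{-1}\|z-r\|_{0,K}+\|\nabla(z-r)\|_{0,K}\le C\|\epsilon(z)\|_{0,K}.
\end{equation}
The second is that for $w\in P_2(\T,\R^n)$ there is $\varphi\in U_h$ with
\begin{equation}\label{aver}
\|w-\varphi\|_*^2\le C\sum_Fh_F^{-1}\|\jump{w}\|_{0,F}^2.
\end{equation}
Here $h_F$ is the diameter of $F$. The sum runs over the interior faces, where
$\jump w$ is the jump, and the faces in $\Gamma_D$, where it is the trace. The
function $\varphi$ is obtained by averaging $w$ at the Lagrange nodes outside
$\Gamma_D$. The estimate follows by scaling, since the simplices containing a node
are connected through faces containing it.

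The next three lemmas also hold for $\Gamma_D=\emptyset$. The first is a strain
version of a result of Veeser \cite{Veeser}. The second combines the argument of
Brenner \cite{Brenner} with a moment-preserving conforming companion, as in
\cite{CS}.

\begin{lemma}\label{lem:approx}
For $z\in H^1_D$ there is $\varphi\in U_h$ with
$\|z-\varphi\|_*\le C\|\epsilon(z)-Q_1\epsilon(z)\|_0$.
\end{lemma}

\begin{proof}
By \eqref{onto} there is $w\in P_2(\T,\R^n)$ with $\epsilon_hw=Q_1\epsilon(z)$.
After adding a rigid motion on each $K$, \eqref{lkorn} gives
$\|z-w\|_*\le C\|\epsilon(z)-Q_1\epsilon(z)\|_0$. Take $\varphi$ from
\eqref{aver}. As $\jump w=\jump{w-z}$, the scaled trace inequality gives
$\|w-\varphi\|_*\le C\|z-w\|_*$.
\end{proof}

\begin{lemma}\label{lem:comp}
For $w\in W_h$ there is $Ew\in H^1_D$ such that
\begin{gather}
\|w-Ew\|_*\le C\|\epsilon_hw\|_0,\label{comp1}\\
Q_0Ew=Q_0w,\qquad Q_1\epsilon(Ew)=\epsilon_hw.\label{comp2}
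\end{gather}
\end{lemma}

\begin{proof}
Let $r$ be the piecewise rigid motion given by \eqref{lkorn} for $w$. On each face
in \eqref{aver}, $\jump r$ is linear and $\jump w$ is orthogonal to linear
functions. Hence $\|\jump w\|_{0,F}\le\|\jump{w-r}\|_{0,F}$. By the trace
inequality, the function $\varphi$ of \eqref{aver} satisfies
$\|w-\varphi\|_*\le C\|\epsilon_hw\|_0$.

Let $\theta_F=\prod_{a\in F}\ell_a$ and $\theta_K=\prod_{a\in K}\ell_a$, and set
\[
Ew=\varphi+\sum_{F\in\F}\theta_F\sum_{a\in F}\ell_a\xi_{F,a}
+\sum_{K\in\T}\theta_K\xi_K.
\]
Choose the vectors $\xi_{F,a}$ so that $Ew-w_F$ is orthogonal to $P_1(F,\R^n)$,
and then $\xi_K$ so that $\int_K(Ew-w)=0$. These are independent local problems
with positive definite matrices. By scaling,
$\|Ew-\varphi\|_*\le C\|w-\varphi\|_*$, which proves \eqref{comp1}. On every $K$,
the function $w-Ew$ has zero mean and zero linear moments on all faces.
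Integration by parts gives $(\tau,\epsilon_h(w-Ew))=0$ for all
$\tau\in P_1(\T,\Sy)$.
\end{proof}

If $\Gamma_D\neq\emptyset$, then \eqref{comp1} and the Korn inequality on $H^1_D$
give
\begin{equation}\label{korn}
\|Ew\|_1+\|w\|_0+\|\nabla_hw\|_0\le C\|\epsilon_hw\|_0\qquad\forall w\in W_h.
\end{equation}

\begin{lemma}\label{lem:dev}
For $\tau\in Z_h$, $\|\tau\|_0\le C\|\dev\tau\|_0$, where
$\dev\tau=\tau-\frac1n(\tr\tau)I$.
\end{lemma}

\begin{proof}
The divergence maps $H^1_D$ onto $L^2(\Omega)$, or onto the functions of mean zero
if $\Gamma_D=\partial\Omega$, cf. \cite{BF}. Hence there is $z\in H^1_D$ with
$\dv z=\tr\tau$ and $\|z\|_1\le C\|\tr\tau\|_0$. Take $\varphi$ from
Lemma~\ref{lem:approx} and define, with $x_K$ the barycenter of $K$,
\begin{align*}
w_1&=\varphi+\sum_{F\in\F}\frac{b_F}{|F|}\int_F(z-\varphi),\\
w&=w_1-\sum_{K\in\T}\frac{b_K}{|K|}\int_K(x-x_K)\dv(z-w_1).
\end{align*}
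Then $w\in W_h$, and $\|\nabla_hw\|_0\le C\|z\|_1$ by scaling. The function
$z-w_1$ has mean zero on every face of $K$, so $\int_K\dv(z-w_1)=0$. For
$q\in P_1(K)$, Lemma~\ref{lem:bub} gives
$\int_Kq\dv(b_K\xi)=-|K|\,\xi\cdot\nabla q$. It follows that
$\int_Kq\dv(z-w)=0$ for all such $q$. Since $(\tau,\epsilon_hw)=0$ by
Lemma~\ref{lem:dual},
\[
\|\tr\tau\|_0^2=(\tr\tau,\dv_hw)=-n(\dev\tau,\epsilon_hw)
\le C\|\dev\tau\|_0\|\tr\tau\|_0.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:stable}
Let $\Gamma_D\ne\emptyset$. Conditions \eqref{below} and \eqref{inf-sup} hold on
every shape-regular grid, and \eqref{DP} has a unique solution.
\end{theorem}

\begin{proof}
As $2\mu(A\tau,\tau)\ge\|\dev\tau\|_0^2$, Lemma~\ref{lem:dev} gives \eqref{below}.
Let $v\in V_h$. By \eqref{korn} there is a unique $y\in W_h$ with
\begin{equation}\label{lift}
(\epsilon_hy,\epsilon_hw)=-(v,w)\qquad\forall w\in W_h.
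\end{equation}
Put $\tau=\epsilon_hy$. By Lemma~\ref{lem:dual} and \eqref{korn},
\begin{equation}\label{right}
\tau\in\Sigma_h,\qquad\dv_h\tau=v,\qquad\|\tau\|_0\le C\|v\|_0.
\end{equation}
This proves \eqref{inf-sup}. Unique solvability follows because $A$ is positive
definite and $\dv_h\Sigma_h=V_h$.
\end{proof}

\section{Error analysis}

In this section $\Gamma_D\ne\emptyset$. Theorem~\ref{MainError} is deduced from a
bound on the approximation error under the equilibrium constraint and a bound on
the consistency error. The solution of \eqref{eqn1} satisfies $u\in H^1_D$,
$A\sigma=\epsilon(u)$ and
\begin{equation}\label{weak}
(\sigma,\epsilon(z))=-(f,z)\qquad\forall z\in H^1_D.
\end{equation}
No further regularity is assumed. Set
\[
\eta_h=\|\sigma-Q_1\sigma\|_0+\|h_{\mathcal T}(f-Q_0f)\|_0.
\]

\begin{theorem}\label{thm:approx}
There is $\Pi_h\sigma\in\Sigma_h$ with $\dv_h\Pi_h\sigma=Q_0f$ and
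$\|\sigma-\Pi_h\sigma\|_0\le C\eta_h$. If $\Gamma_D=\partial\Omega$, then also
$\int_\Omega\tr(\sigma-\Pi_h\sigma)=0$.
\end{theorem}

\begin{proof}
For $w\in W_h$ let $R(w)=(Q_1\sigma,\epsilon_hw)+(Q_0f,w)$. By \eqref{comp2} and
\eqref{weak},
\[
R(w)=(Q_1\sigma-\sigma,\epsilon(Ew))+(Q_0f-f,Ew-Q_0Ew).
\]
The Poincar\'e inequality on each $K$ and \eqref{korn} give
$|R(w)|\le C\eta_h\|\epsilon_hw\|_0$. Let $y\in W_h$ solve
$(\epsilon_hy,\epsilon_hw)=-R(w)$ for all $w\in W_h$, and put
$\Pi_h\sigma=Q_1\sigma+\epsilon_hy$. Then $\|\epsilon_hy\|_0\le C\eta_h$, and
$\Pi_h\sigma$ satisfies \eqref{dual} with $v=Q_0f$. If $\Gamma_D=\partial\Omega$,
then $I\in\Sigma_h$, so that $(I,\epsilon_hy)=0$ by Lemma~\ref{lem:dual}.
\end{proof}

\begin{theorem}\label{thm:cons}
For all $\tau\in\Sigma_h$,
\[
|(A\sigma,\tau)+(\dv_h\tau,u)|\le C\|\sigma-Q_1\sigma\|_0\|\tau\|_0.
\]
\end{theorem}

\begin{proof}
Take $\varphi\in U_h$ from Lemma~\ref{lem:approx} for $z=u$. By
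Lemma~\ref{lem:dual} and an inverse inequality,
\[
|(A\sigma,\tau)+(\dv_h\tau,u)|
=|(\tau,\epsilon(u-\varphi))+(\dv_h\tau,u-\varphi)|
\le C\|\tau\|_0\|u-\varphi\|_*.
\]
Finally, $\epsilon(u)-Q_1\epsilon(u)=A(\sigma-Q_1\sigma)$, and the norm of $A$ is
at most $1/(2\mu)$.
\end{proof}

\begin{theorem}\label{MainError}
The solutions of \eqref{eqn1} and \eqref{DP} satisfy $\dv_h\sigma_h=Q_0f$ and
\begin{equation}\label{main}
\|\sigma-\sigma_h\|_0+\|Q_0u-u_h\|_0\le C\eta_h,
\end{equation}
with $C$ independent of $h$ and $\lambda$. If $\sigma\in H^2(\Omega,\Sy)$, then
$\eta_h\le Ch^2|\sigma|_2$.
\end{theorem}

\begin{proof}
Let $\delta=\Pi_h\sigma-\sigma_h$. If $\Gamma_D=\partial\Omega$, the choice
$\tau=I$ in \eqref{eqn1} and \eqref{DP} shows that $\tr\sigma$ and $\tr\sigma_h$
have mean zero. Hence $\delta\in Z_h$ in all cases, and $(A\sigma_h,\delta)=0$. By
\eqref{below} and Theorems~\ref{thm:approx} and \ref{thm:cons},
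\[
c\|\delta\|_0^2\le(A\delta,\delta)
=(A(\Pi_h\sigma-\sigma),\delta)+(A\sigma,\delta)\le C\eta_h\|\delta\|_0.
\]
This bounds $\|\sigma-\sigma_h\|_0$. Next, take $\tau$ from \eqref{right} for
$v=Q_0u-u_h$. Then
\[
\|v\|_0^2=(\dv_h\tau,u)+(A\sigma,\tau)+(A(\sigma_h-\sigma),\tau)
\le C\eta_h\|v\|_0.
\]
The last assertion follows from the Bramble--Hilbert lemma and
$|f|_1\le C|\sigma|_2$.
\end{proof}

Every piecewise linear tensor has an error of at least $\|\sigma-Q_1\sigma\|_0$.
Thus the stress bound in \eqref{main} is optimal, up to the constant and the
oscillation of $f$.

\section{The pure traction problem}

Now let $\Gamma_D=\emptyset$ and $(f,r)=0$ for all $r\in\RM$. The displacement $u$
is determined up to a rigid motion. Conditions \eqref{C1} and \eqref{C2} now apply
on the whole boundary as well. In \eqref{DP}, replace $V_h$ by
\[
V_{h,0}=\{v\in V_h\mid(v,r)=0\quad\forall r\in\RM\}.
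\]
Let $f_h$ be the $L^2$ projection of $f$ onto $V_{h,0}$. Since $\RM$ has finite
dimension, there is $h_0>0$, depending only on $\Omega$, such that
\begin{equation}\label{h0}
\|r\|_0\le2\|Q_0r\|_0\qquad\forall r\in\RM,\quad h\le h_0.
\end{equation}

\begin{theorem}\label{thm:traction}
On every shape-regular grid, $\dv_h\Sigma_h=V_{h,0}$, and \eqref{below} and
\eqref{inf-sup} hold for $\Sigma_h\times V_{h,0}$. The discrete problem has a
unique solution, and $\dv_h\sigma_h=f_h$. If $h\le h_0$ and $u$ is normalized by
$Q_0u\in V_{h,0}$, then \eqref{main} holds.
\end{theorem}

\begin{proof}
As $\RM\subset W_h$, Lemma~\ref{lem:dual} gives $\dv_h\Sigma_h\subset V_{h,0}$.
Lemma~\ref{lem:dev} gives \eqref{below}. By \eqref{comp1} and the Korn inequality
on $\Omega$, for each $w\in W_h$ there is $r_0\in\RM$ with
\begin{equation}\label{korn0}
\|Ew-r_0\|_1+\|w-r_0\|_0\le C\|\epsilon_hw\|_0.
\end{equation}
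For $v\in V_{h,0}$, problem \eqref{lift} is therefore solvable in $W_h/\RM$, and
\eqref{right} follows as before. This proves the first two sentences of the
theorem.

Let $h\le h_0$, and define $R(w)=(Q_1\sigma,\epsilon_hw)+(f_h,w)$ on $W_h$. Given
$w$ and $r_0$ as in \eqref{korn0}, choose $r_1\in\RM$ such that $Q_0r_1$ is the
$L^2$ projection of $Ew-r_0$ onto $Q_0\RM$. By \eqref{h0}, the field
$z=Ew-r_0-r_1$ satisfies
\[
Q_0z\in V_{h,0},\qquad\|z\|_1\le C\|\epsilon_hw\|_0.
\]
The same construction gives the normalization of $u$. Since $(f_h-f,Q_0z)=0$,
\eqref{comp2} and \eqref{weak} yield
\[
R(w)=(Q_1\sigma-\sigma,\epsilon(z))+(Q_0f-f,z-Q_0z).
\]
Thus $|R(w)|\le C\eta_h\|\epsilon_hw\|_0$. As in Theorem~\ref{thm:approx}, there is
$\Pi_h\sigma\in\Sigma_h$ with $\dv_h\Pi_h\sigma=f_h$ and
$\|\sigma-\Pi_h\sigma\|_0\le C\eta_h$. The proofs of Theorems~\ref{thm:cons} and
\ref{MainError} now apply without change.
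\end{proof}

\section{Locking of the conforming element}

This section shows that Theorem~\ref{thm:traction} becomes false, for every
$n\ge3$, if the jumps are required to vanish identically. For the pure traction
problem let
\begin{gather*}
\Sigma_h^c=\{\tau\in P_1(\T,\Sy)\mid[\tau]_F\equiv0\text{ on every face }F\},\\
Z_h^c=\{\tau\in\Sigma_h^c\mid\dv\tau=0\},\qquad V_h^c=\dv\Sigma_h^c.
\end{gather*}
The pair $\Sigma_h^c\times V_h^c$ has no spurious displacement modes, so its
discrete problem is uniquely solvable.

The grids are built as follows. Identify $\R^n$ isometrically with $H\times\R$,
with points $(y,t)$, where $H=\{y\in\R^n\mid y_1+\dots+y_n=0\}$. Let $e_l\in H$ be
the orthogonal projection of the $l$-th coordinate vector, and let
$\alpha_l=e_l-e_{l+1}$, with indices modulo $n$. Then
\[
|\alpha_l|^2=2,\qquad\alpha_l\cdot\alpha_{l\pm1}=-1,
\]
and all other products of distinct $\alpha_l$ vanish. Any $n-1$ of the $\alpha_l$
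form a basis of $H$. They are the gradients of the barycentric coordinates of the
simplex
\[
D=\{y\in H\mid y_1\ge y_2\ge\dots\ge y_n\ge y_1-1\}.
\]
Let $p_l$ be the vertex of $D$ belonging to $\alpha_l$, and $s_l$ the reflection
in the opposite facet. The $s_l$ generate a group $\mathcal W$, and the simplices
$gD$, $g\in\mathcal W$, are distinct and tile $H$ \cite[Chapter 4]{Humphreys}. For
a positive integer $N$, the dilate $ND$ is a union of tiles. For $n=3$ this is the
tiling by equilateral triangles.

Fix \emph{distinct} positive numbers $d_1,\dots,d_n$ with sum one, and extend them
periodically. Then
\begin{equation}\label{gamma}
\gamma_l:=d_{l+1}-d_l\quad\text{satisfies}\quad0<|\gamma_l|<1.
\end{equation}
Let $t_0=0$ and $t_j=t_{j-1}+d_j$, so that $t_{j+n}=t_j+1$. Set $x_j=(p_j,t_j)$
for $0\le j<n(N+1)$, except that the first $n$ heights are reset to $0$ and the
last $n$ to $N$. The simplices
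\[
K_j=[x_j,\dots,x_{j+n}],\qquad0\le j<nN,
\]
are stacked on top of each other and fill the column $D\times[0,N]$. Reflect this
column by $\mathcal W$ to triangulate $ND\times[0,N]$, and scale by $1/N$. The
result is a quasi-uniform, shape-regular family $\T$ on the prism
$\overline\Omega=D\times[0,1]$, with $h$ comparable to $1/N$. Away from the two
ends, the choice $d_l=1/n$ would give an affine image of the uniform Freudenthal
grid. The $d_l$ may be arbitrarily close to this value.

\begin{theorem}\label{thm:lock}
Let $n\ge3$. There are $c>0$ and an $(n+2)$-dimensional space $X$ of
divergence-free fields in $C_c^\infty(\Omega,\Sy)$, both independent of $N$, such
that the following hold on the above grids for all large $N$.
\begin{enumerate}
\item Some $\sigma\in X$ with $\|\sigma\|_0=1$ satisfies
$\inf_{\tau\in Z_h^c}\|\sigma-\tau\|_0\ge c$.
\item The inf-sup constant satisfies
\[
\beta_h:=\inf_{v\in V_h^c}\sup_{\tau\in\Sigma_h^c}
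\frac{(\dv\tau,v)}{\|\tau\|_{H(\dv)}\|v\|_0}\le Ch.
\]
\end{enumerate}
Moreover, there is a fixed load $f\in V$, orthogonal to $\RM$, for which the
discrete stresses of the pair $\Sigma_h^c\times V_h^c$ are unbounded in $L^2$ as
$h\to0$.
\end{theorem}

\begin{proof}
For a symmetric tensor $\tau$, let $\tr_H\tau$ be the trace of its $H\times H$
block. Define the bounded operator
\[
T:L^2(\Omega,\Sy)\to L^2(\tfrac14,\tfrac34),\qquad
T\tau(t)=\int_D\tr_H\tau(y,t)\,dy.
\]
The first three steps, carried out on the unscaled grid, show that
\begin{equation}\label{rank}
\dim TZ_h^c\le n+1.
\end{equation}

\emph{Step 1: folding.} Let $\tau\in Z_h^c$. For $g\in\mathcal W$, let $L_g$ be its
linear part, extended by the identity in the $t$ direction. On the column define
\[
\bar\tau(y,t)=\sum_{gD\subset ND}L_g^T\,\tau(gy,t)\,L_g.
\]
This field is symmetric, linear and divergence-free on each $K_j$, and its
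traction is continuous between consecutive simplices. Up to the scaling,
$T\tau(t)$ is $\int_D\tr_H\bar\tau(y,t)\,dy$.

On the lateral side of the column with normal $\alpha_l$, the vector
$\bar\tau\alpha_l$ is parallel to $\alpha_l$. To see this, let $\xi$ be the
contribution of $g$ to $\bar\tau\alpha_l$. If $gs_lD\not\subset ND$, then $\xi=0$
by the boundary condition. Otherwise, by continuity of the traction, $gs_l$
contributes $-L_{s_l}\xi$, and $\xi-L_{s_l}\xi$ is parallel to $\alpha_l$.

For $j<l<j+n$, the face of $K_j$ opposite $x_l$ lies in the side with normal
$\alpha_l$. Consequently, for each vertex $x_i$ of $K_j$,
\begin{equation}\label{eig}
\alpha_l\text{ is an eigenvector of }S_j^i:=\bar\tau|_{K_j}(x_i)
\quad\text{whenever }l\not\equiv i,j\pmod n.
\end{equation}

Away from the ends, the common face $[x_j,\dots,x_{j+n-1}]$ of $K_{j-1}$ and $K_j$
is the graph over $D$ of a linear function with gradient
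\[
\sum_{l=j}^{j+n-1}t_l\alpha_l=d-e_j,\qquad d=\sum_{l=1}^nd_le_l.
\]
It has the normal $\nu_j=(e_j-d,1)$. With indices modulo $n$,
\begin{equation}\label{normal}
\nu_j-\nu_{j+1}=\alpha_j,\qquad
\alpha_l\cdot\nu_j=\gamma_l+\delta_{l,j}-\delta_{l,j-1}.
\end{equation}

\emph{Step 2: the values at one vertex.} Fix $i$ with $2n\le i<n(N-1)$, and write
$S_j=S_j^i$ for $i-n\le j\le i$. Continuity of the traction gives
\begin{equation}\label{cont}
S_j\nu_j=S_{j-1}\nu_j,\qquad i-n<j\le i.
\end{equation}
By \eqref{eig}, all $\alpha_l$ with $i-n<l<i$ are eigenvectors of $S_i$ and of
$S_{i-n}$. Consecutive ones are not orthogonal, so their eigenvalues agree. Thus
$S_i$ acts on $H$ as a scalar $a_i$, and $S_{i-n}$ as a scalar $b_i$.

If $i-n<l<i$ and $l\ne j-1,j$, then $\alpha_l$ is an eigenvector of both $S_{j-1}$
and $S_j$, and $\alpha_l\cdot\nu_j=\gamma_l\ne0$. By \eqref{cont}, the two
eigenvalues agree. Therefore
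\begin{equation}\label{ab}
S_j\alpha_l=a_i\alpha_l\quad(i-n<l<j),\qquad
S_j\alpha_l=b_i\alpha_l\quad(j<l<i).
\end{equation}
For $i-n<j<i$, it follows from \eqref{normal}, \eqref{cont} and \eqref{ab} that
\begin{equation}\label{diag}
\alpha_j\cdot S_j\alpha_j
=\alpha_j\cdot S_{j-1}\nu_j-\alpha_j\cdot S_{j+1}\nu_{j+1}
=(1+\gamma_j)b_i+(1-\gamma_j)a_i.
\end{equation}
By \eqref{ab} and \eqref{diag}, the $H\times H$ block of every $S_j^i$ is a fixed
linear function of $(a_i,b_i)$.

One more entry is needed. For $i-n<j<i$, write $\alpha_i+\alpha_j=-\xi_1-\xi_2$,
where
\[
\xi_1=\sum_{i-n<l<j}\alpha_l=e_{i+1}-e_j,\qquad
\xi_2=\sum_{j<l<i}\alpha_l=e_{j+1}-e_i.
\]
Each of $\xi_1,\xi_2$ is zero or an eigenvector of $S_j$, and each is orthogonal to
$\alpha_i-\alpha_j$. Hence $(\alpha_i-\alpha_j)\cdot S_j(\alpha_i+\alpha_j)=0$, that
is,
\begin{equation}\label{diag2}
\alpha_i\cdot S_j^i\alpha_i=(1+\gamma_j)b_i+(1-\gamma_j)a_i.
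\end{equation}

\emph{Step 3: equilibrium.} Let $2n\le j<n(N-2)$. The barycentric coordinates
$\ell_i$ of $K_j$ have the gradients
\[
\nabla\ell_j=-\nu_{j+1},\qquad\nabla\ell_i=\alpha_i\quad(j<i<j+n),\qquad
\nabla\ell_{j+n}=\nu_j.
\]
Fix $m$ with $j<m<j+n$, and take the product of
$0=\dv\bar\tau=\sum_{i=j}^{j+n}S_j^i\nabla\ell_i$ with $\alpha_m$. By \eqref{ab},
$S_j^i\alpha_m$ equals $a_i\alpha_m$ for $i<m$ and $b_i\alpha_m$ for $i>m$. By
\eqref{normal}, now with ordinary Kronecker symbols,
\[
\alpha_m\cdot\nabla\ell_i=-\delta_{|i-m|,1}+\gamma_m(\delta_{i,j+n}-\delta_{i,j}),
\qquad i\ne m.
\]
The term $i=m$ is given by \eqref{diag2}. Altogether,
\begin{equation}\label{rec}
(1-\gamma_j)a_m+(1+\gamma_j)b_m-a_{m-1}-b_{m+1}+\gamma_m(b_{j+n}-a_j)=0.
\end{equation}
Since $n\ge3$, both $j=m-2$ and $j=m-1$ are allowed. Suppose that the $n+1$ numbers
\[
a_{m-2},\ a_{m-1},\ b_m,\ \dots,\ b_{m+n-2}
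\]
are known. By \eqref{gamma}, equation \eqref{rec} with $j=m-2$ determines $a_m$.
Equation \eqref{rec} with $j=m-1$ then determines $b_{m+n-1}$. Starting from
$m=2n+2$, all $a_i,b_i$ with $2n+2\le i\le n(N-2)$ are fixed linear functions of
$n+1$ numbers. For large $N$, these indices cover the vertices of all $K_j$ meeting
the slab $N/4\le t\le3N/4$. With Steps 1 and 2, this proves \eqref{rank}.

\emph{Step 4: conclusion.} Fix a smooth function $\chi$, compactly supported in the
interior of $D$, with $\int_D\chi=1$. Fix also a subspace
$\Psi\subset C_c^\infty(\frac14,\frac34)$ of dimension $n+2$. Let $X$ consist of the
fields
\[
\sigma_\psi=\begin{pmatrix}\psi''(t)\chi(y)I_H&-\psi'(t)\nabla\chi(y)\\
-\psi'(t)\nabla\chi(y)^T&\psi(t)\Delta\chi(y)\end{pmatrix},\qquad\psi\in\Psi.
\]
They are divergence-free, and $T\sigma_\psi=(n-1)\psi''$. So $T$ is injective, hence
bounded below, on $X$. By \eqref{rank}, there is $\sigma\in X$ with $\|\sigma\|_0=1$
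and $T\sigma$ orthogonal to $TZ_h^c$. For all $\tau\in Z_h^c$,
\[
\|T\sigma\|_0\le\|T(\sigma-\tau)\|_0\le C\|\sigma-\tau\|_0.
\]
This is (1).

Let $\sigma_I\in\Sigma_h^c$ be the continuous linear nodal interpolant of this
$\sigma$, and let $v=\dv\sigma_I\in V_h^c$. As $X$ has finite dimension,
$\|\sigma-\sigma_I\|_0\le Ch^2$ and $\|v\|_0\le Ch$. If $\tau\in\Sigma_h^c$ and
$\dv\tau=v$, then $\sigma_I-\tau\in Z_h^c$, so $\|\tau\|_0\ge c/2$ for large $N$ by
(1). On the other hand, one such $\tau$ satisfies
$\|\tau\|_{H(\dv)}\le\|v\|_0/\beta_h$. This gives (2).

The load $v$ is orthogonal to $\RM$. Hence the discrete solution operator
$f\mapsto\sigma_h$ has norm at least $c/(Ch)$ on the orthogonal complement of $\RM$
in $V$. The last assertion follows from the uniform boundedness principle.
\end{proof}

\begin{remark}
The fields in $X$ vanish near $\partial\Omega$, so the failure is not one of
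approximating boundary data. The proof uses the boundary condition only through the
vanishing of the tangential traction on the lateral boundary. It makes no statement
about the pure displacement problem. On the same grids, the element of Section 2 is
of second order by Theorem~\ref{thm:traction}.
\end{remark}

\section{Implementation}

No basis of $\Sigma_h$ is needed to solve \eqref{DP}. The following identity is of
the type found by Marini \cite{Marini} for the Poisson equation. It is stated for
$\Gamma_D\ne\emptyset$.

\begin{theorem}\label{thm:impl}
Let $w_h\in W_h$ be the solution of the positive definite problem
\begin{equation}\label{primal}
(A^{-1}\epsilon_hw_h,\epsilon_hw)=-(Q_0f,w)\qquad\forall w\in W_h.
\end{equation}
Then
\[
\sigma_h=A^{-1}\epsilon_hw_h,\qquad u_h=Q_0w_h,\qquad
\|\nabla_h(u-w_h)\|_0\le C\eta_h.
\]
For $n\ge3$, a basis of each component of $W_h$ is formed by $b_K$ for $K\in\T$, by
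$b_F$ for $F\in\F$, and by $\ell_a\ell_b$ for the edges $ab\not\subset\Gamma_D$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dual}, $A^{-1}\epsilon_hw_h$ lies in $\Sigma_h$ and has elementwise
divergence $Q_0f$. The same lemma gives
$(\epsilon_hw_h,\tau)+(\dv_h\tau,Q_0w_h)=0$ for $\tau\in\Sigma_h$. So the stated pair
solves \eqref{DP}. With $\varphi$ from Lemma~\ref{lem:approx} for $z=u$, \eqref{korn}
gives
\[
\|\nabla_h(\varphi-w_h)\|_0
\le C\big(\|\epsilon(\varphi-u)\|_0+\|A(\sigma-\sigma_h)\|_0\big)\le C\eta_h,
\]
and the error bound follows.

For each vertex $a$, \eqref{bub} gives
\[
\sum_{K\ni a}b_K+\sum_{F\ni a}b_F
=\frac{n+1}2\Big((2-n)\ell_a+(n+2)\sum_{b\ne a}\ell_a\ell_b\Big).
\]
For $n\ge3$ the hat functions can therefore be omitted, and the listed functions span
each component of $W_h$. By the same identity, $b_K$, the $b_{K,a}$ and the
$\ell_a\ell_b$ span $P_2(K)$. Their number is $\dim P_2(K)+1$. Their only linear
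relation, up to a factor, is thus
\[
n(n+1)b_K+(n-1)(n+2)\sum_ab_{K,a}=2(n+1)(n+2)\sum_{a<b}\ell_a\ell_b,
\]
which is obtained by summing the identity over $a$. All its coefficients are nonzero.
Hence, in a vanishing combination of the listed functions, all coefficients on $K$
vanish as soon as one does. This applies to a simplex with a face in $\Gamma_D$, and
then to all simplices through common faces.
\end{proof}

The coefficients of $b_K$ are eliminated elementwise. For $n\ge3$ there remains one
vector unknown per face and one per edge. On a uniform tetrahedral grid this is
asymptotically $9.5$ unknowns per tetrahedron, against $18$ for a hybridization with
linear multipliers on the faces.

\end{document}
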